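% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\topmatter
\title Lusztig varieties of classical groups: a unimodality property\endtitle
\endtopmatter
\document

\define\KK{\bold K}
\define\QQ{\bold Q}
\define\ZZ{\bold Z}
\define\ch{\operatorname{ch}}
\define\tr{\operatorname{tr}}
\define\spr{\operatorname{spr}}
\define\sgn{\operatorname{sgn}}
\define\e{\epsilon}

\head Introduction\endhead
\subhead 0.1\endsubhead
Fix a connected reductive group $G$ over $\bold C$ and a regular semisimple element $g\in G$. We write $W$ for the Weyl group and $l$ for its length function. For $z\in W$, the Lusztig variety $Y_z$ is the closure of the set of Borel subgroups $B$ such that $B,gBg^{-1}$ are in relative position $z$. Its intersection cohomology lives in even degrees and carries a monodromy action of $W$, see \cite{AN1}. We form the graded character
$$\tau_z=\sum_iv^{2i-l(z)}IH^{2i}(Y_z).$$
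An irreducible character $\psi$ of $W$ corresponds under the Springer correspondence to a pair $(u,\kappa)$; for $\psi=1$ the unipotent element $u$ is regular. Let $\spr_\psi$ be the character of $W$ on the $\kappa$-multiplicity space in the total cohomology of the Springer fibre at $u$. The $\spr_\psi$ form a $\ZZ$-basis of the virtual characters of $W$, so that
$$\tau_z=\sum_\psi\alpha^z_\psi\spr_\psi,\qquad\alpha^z_\psi\in v^{-l(z)}\ZZ[v^2].$$

When $G=GL_n$, the $\alpha^z_\psi$ are the values of the monomial characters of the Hecke algebra on the Kazhdan--Lusztig basis. Haiman \cite{Ha, Conj.\ 2.1} conjectured that their coefficients are nonnegative and unimodal. Trinh \cite{Tr, Conj.\ B} extended this conjecture to any $G$ and to any $\psi$ which factors through a product of symmetric groups (with a modification in type $G_2$). He singled out the case $\psi=1$ as one for which no proof was known. We write $\alpha^z$ instead of $\alpha^z_1$.

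Put $[k]=(v^k-v^{-k})/(v-v^{-1})$ and $\Cal U=\sum_{k\ge1}\QQ_{\ge0}[k]$. The set $\Cal U$ is closed under sums and products. An element of $v^{-l(z)}\ZZ[v^2]$ lies in $\Cal U$ precisely when it is invariant under $v\mapsto v^{-1}$ and its coefficients, read in steps of $2$, are nonnegative and unimodal.

\proclaim{Theorem 0.2} Assume that every simple factor of $G$ is of type $A,B,C$ or $D$. Then $\alpha^z\in\Cal U$ for all $z\in W$.
\endproclaim
In type $A$ this is part of McNulty's theorem on hook shapes \cite{Mc, Thm.\ 1.2}. In the other types, Trinh's conjecture had been checked by computer in rank $\le5$, and in rank $6$ for rationally smooth $z$, see \cite{Tr}. Thus, for $\psi=1$ and $G$ simple, only the types $E_6,E_7,E_8$ remain. These three types are not settled in this paper, nor is the conjecture for the other characters $\psi$.

\subhead 0.3\endsubhead
Let $G$ be of type $B_n$ or $C_n$. We can view $\tau_z$ as a symmetric function in two sets of variables $X,Y$, the unit character being $h_n[X]$. We then expand it in the double $h$-basis $h_\lambda[X]h_\nu[Y]$. Extending a question of Lesnevich on Hessenberg varieties, Brosnan, Hong and Lee \cite{BHL} conjecture that all coefficients in this expansion are nonnegative and unimodal. In Section 4 we prove this for the two basis elements which are not products:

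(a) {\it for any $z\in W$, the coefficients of $h_n[X]$ and of $h_n[Y]$ in $\tau_z$ belong to $\Cal U$.}

\subhead 0.4\endsubhead
The polynomial $\alpha^z$ is an alternating sum of graded multiplicities (see 3.1). We rewrite it as a sum without signs. To do this we project a Deligne--Lusztig variety to the variety of isotropic lines and decompose the direct image of its intersection complex. The multiplicities of the simple summands are in $\Cal U$ by the relative hard Lefschetz theorem. In Section 1 we construct certain traces on the Hecke algebra, and in Section 2 we identify them with these multiplicities. In Section 3 we express $\alpha^z$ through them with coefficients of the form $[k]$, see 3.3(b) and 3.5(b).

In type $A$, projections to partial flag varieties were introduced into this subject by Abreu and Nigro \cite{AN2, AN3}, and McNulty \cite{Mc} used them to prove unimodality. The strata and perverse sheaves of Section 2 are special cases of those in \cite{L3}. The description of the strata in 2.3 uses a Gram matrix argument from \cite{L4, 1.3}.

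\subhead 0.5. Notation\endsubhead
Let $\KK=\QQ(v)$, with the involution $\bar v=v^{-1}$. Let $\Lambda=\oplus_n\Lambda_n$ be the $\KK$-algebra of functions symmetric in $X$ and in $Y$. The products $s_\lambda[X]s_\nu[Y]$ form a basis, which we declare to be bar-invariant and orthonormal for $\langle\,,\rangle$. Their $\QQ$-span is $\Lambda_\QQ$. The coefficients of $f\in\Lambda$ in this basis are denoted by $f_{(\lambda;\nu)}$.

Square brackets denote plethystic substitution, with $v,u$ treated as variables; thus $p_k[1+v^2]=1+v^{2k}$ and $p_k[-1]=-1$. We set $\Omega[X]=\sum_jh_j[X]$. Let $h_j^\perp,e_j^\perp$ be the adjoints of multiplication by $h_j[X+Y],e_j[X+Y]$. Then $\sum_ju^jh_j^\perp f=f[X+u,Y+u]$.

\head 1. Relative traces\endhead
\subhead 1.1\endsubhead
We treat two cases together: case $B$, in which $\xi=v$, and case $D$, in which $\xi=1$.

Let $W_n$ be the group of signed permutations of $1,\dots,n$. It is generated by $s_0=(1,-1)$ and the transpositions $s_i=(i,i+1)$, $0<i<n$. Let $H_n$ be its Hecke algebra over $\KK$, with basis $T_w$. The generators $T_i=T_{s_i}$ satisfy
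$$(T_0-\xi)(T_0+\xi^{-1})=0,\qquad(T_i-v)(T_i+v^{-1})=0\quad(i>0).$$
The bar involution of $H_n$ is given by $\bar T_i=T_i^{-1}$. For $z\in W_n$ let $c_z$ be the unique bar-invariant element of $T_z+\sum_wv^{-1}\ZZ[v^{-1}]T_w$. Put $t_j=s_{j-1}\dots s_1s_0s_1\dots s_{j-1}$ and $L_j=T_{t_j}$. Then $L_j$ commutes with $H_{j-1}$.

We use the following standard facts, see \cite{Ho} and \cite{GP, 6.1, 9.1, 10.1}. The algebra $H_n$ is split semisimple. Its simple modules $E_{(\lambda;\nu)}$ are indexed by the bipartitions of $n$, and restriction to $H_{n-1}$ is given by removing a box. On the summand obtained by removing a box of content $c$, the element $L_n$ acts as $\xi v^{2c}$ if the box is in $\lambda$, and as $-\xi^{-1}v^{2c}$ if it is in $\nu$. The map
$$\ch:H_n\to\Lambda_n,\qquad\ch(x)=\sum\tr(x,E_{(\lambda;\nu)})s_\lambda[X]s_\nu[Y],$$
is surjective and commutes with bar. Its kernel is spanned by the commutators.

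For $n=m+a$ with $a\ge1$, the elements $T_{m+1},\dots,T_{n-1}$ generate a Hecke algebra $H'_a$ of the symmetric group $S_a$. Induction from $H_m\otimes H'_a$ to $H_n$ corresponds to $f\otimes f'\mapsto f\cdot f'[X+Y]$. Dually,
$$\ch(xy)=\ch(x)\sum_{\lambda\vdash a}\tr(y,E_\lambda)s_\lambda[X+Y]\qquad(x\in H_m,\ y\in H'_a).\tag a$$

In case $B$ let $l(w)$ be the length of $w$. In case $D$ let $l(w)$ be the number of letters other than $s_0$ in a reduced expression of $w$.

In case $D$, for $\e=\pm1$, let $W_n^\e$ be the set of $w$ in which $s_0$ occurs $k$ times with $(-1)^k=\e$. Let $H_n^\e$ be the span of the corresponding $T_w$. Its image under $\ch$ is $\Lambda_n^\e=\{f\in\Lambda_n;f[Y,X]=\e f[X,Y]\}$. Thus $H^1_n$ is the Hecke algebra of type $D_n$, the $c_z$ with $z\in W_n^1$ form its Kazhdan--Lusztig basis, and $c_{zs_0}=c_zT_0$. In case $B$ all such superscripts are to be ignored.

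\subhead 1.2\endsubhead
Let $n\ge1$. Let $\Cal C_n$ be the quotient of $H_n$ by the span of the elements $xy-yx$ with $x\in H_{n-1}$, $y\in H_n$. Both $\ch$ and the bar involution pass to $\Cal C_n$. For $1\le a\le n$ and $m=n-a$ we put
$$d_a^+=s_{n-1}\dots s_{m+1},\qquad d_a^-=d_a^+t_{m+1}=s_{n-1}\dots s_1s_0s_1\dots s_m.$$
Since $T_{d_a^\pm}$ commutes with $H_m$, the image of $T_{d_a^\pm}x$ in $\Cal C_n$, for $x\in H_m$, depends only on $f=\ch(x)$. We denote it by $N^\pm_a(f)$.

(a) {\it The maps $N_a^\pm:\Lambda_{n-a}\to\Cal C_n$ are injective, and $\Cal C_n$ is the direct sum of their images.}

For $n=1$ this is clear. For $n\ge2$, the double cosets of $W_{n-1}$ give a decomposition of $H_{n-1}$-bimodules
$$H_n=H_{n-1}\oplus H_{n-1}T_{n-1}H_{n-1}\oplus H_{n-1}L_n.$$
The middle term is isomorphic to $H_{n-1}\otimes_{H_{n-2}}H_{n-1}$. Hence $\Cal C_n=\Lambda_{n-1}\oplus\Cal C_{n-1}\oplus\Lambda_{n-1}$, where $\Cal C_{n-1}$ is embedded by $x\mapsto T_{n-1}x$. Now (a) follows by induction.

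Let $\Cal P_n$ be the sum of the images of the $N_a^+$. The same induction shows that $\Cal P_n$ is the sum of the images of the subalgebras $H_{n-a}\otimes H'_a$, $1\le a\le n$. In particular it is stable under bar. The image $\Cal C_n^\e$ of $H_n^\e$ is the sum of the spaces $N_a^\pm(\Lambda_{n-a}^{\pm\e})$.

\proclaim{Proposition 1.3} For $1\le a\le n$, define a linear map $\mu_a:\Cal C_n\to\Lambda_{n-a}$ by
$$\mu_a(\Cal P_n)=0,\qquad\mu_a(N_b^-f)=\cases(-v^{-1})^{a-b}e_{a-b}^\perp f&\text{if }b\le a,\\0&\text{if }b>a.\endcases$$
Then $\mu_a$ commutes with bar.
\endproclaim
We realize the coefficients of $\mu_a$ as traces. Let $m=n-a$ and $E=E_{(\lambda;\nu)}$, a simple $H_m$-module. Let $I_a$ be the $H_n$-module induced from the $H_m\otimes H'_a$-module $E$, on which $T_{m+1},\dots,T_{n-1}$ act as $-v^{-1}$. Define the $H_{n-1}$-module $I_{a-1}$ in the same way, with $I_0=E$.

We have $I_a=\oplus_dT_d\otimes E$, where $d$ runs through the minimal coset representatives. Such a $d$ is determined by the set $J=d\{m+1,\dots,n\}$.

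The summands with $n\in J$ are those with $d\in W_{n-1}$. They form an $H_{n-1}$-submodule $I^+$, which we identify with $I_{a-1}$.

The summands with $-n\notin J$ also form an $H_{n-1}$-submodule; let $I^-$ be the quotient by it. Put $y=d_a^-$. The $d$ with $-n\in J$ are the products $d'y$, where $d'$ indexes a summand of $I_{a-1}$, and we have $T_{d'y}=T_{d'}T_y$. Moreover $T_y$ commutes with $H_m$, and $T_iT_y=T_yT_{i+1}$ for $m<i<n-1$. Hence $T_{d'}\otimes e\mapsto T_{d'}T_y\otimes e$ identifies $I_{a-1}$ with $I^-$ as an $H_{n-1}$-module.

For $x\in H_n$, let $\mu_{a,E}(x)$ be the trace of the composition
$$I_{a-1}=I^+\to I_a\overset x\to\longrightarrow I_a\to I^-=I_{a-1}.$$
The first and last arrows are $H_{n-1}$-linear, so $\mu_{a,E}$ is a linear form on $\Cal C_n$.

Choose an antilinear bijection $j:E\to E$ with $j(xe)=\bar xj(e)$; it exists because $\ch$ commutes with bar. The antilinear map $x\otimes e\mapsto\bar x\otimes j(e)$ of $I_a$ preserves $I^+$. It also preserves the kernel of $I_a\to I^-$, since the $w$ with $-n\notin w\{m+1,\dots,n\}$ form a lower ideal for the Bruhat order. This ideal contains all $w<y$. Hence the maps induced on $I^+$ and on $I^-$ are one and the same antilinear bijection of $I_{a-1}$. It follows that $\mu_{a,E}(\bar x)=\overline{\mu_{a,E}(x)}$.

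It remains to compute $\mu_{a,E}$. Let $x\in H_{n-1}$. Clearly $\mu_{a,E}(x)=0$.

The element $L_n=T_yT_{m+1}\dots T_{n-1}$ commutes with $H_{n-1}$. So it induces the scalar $(-v^{-1})^{a-1}$ from $I^+$ to $I^-$, and
$$\mu_{a,E}(L_nx)=(-v^{-1})^{a-1}\tr(x,I_{a-1})=(-v^{-1})^{a-1}(e_{a-1}^\perp\ch(x))_{(\lambda;\nu)}.$$

Finally, the map $I^+\to I^-$ induced by $T_{n-1}$ kills the summands with $-(n-1)\notin J$. If $a=1$, these are all the summands. If $a\ge2$, the other summands consist of the vectors $T_{d''}T_{s_{n-1}y}\otimes e$ with $d''\in W_{n-2}$. Such a vector is sent to $T_{d''}T_y\otimes e$, that is, to $T_{d''}\otimes e\in I_{a-1}$. Therefore $\mu_{a,E}(T_{n-1}x)$ is $0$ if $a=1$, and is $\mu_{a-1,E}(x)$ (defined for $n-1$) if $a\ge2$.

By induction on $n$, these three formulas show that $\mu_{a,E}$ is the $(\lambda;\nu)$-coefficient of $\mu_a$. The proposition follows.

\subhead 1.4\endsubhead
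For $f\in\Lambda_{n-a}$ we set
$$M_af=\sum_{j=0}^{n-a}v^{-j}N^-_{a+j}(h_j^\perp f).$$
The identity $\sum_{i+j=k}(-1)^ie_ih_j=\delta_{k,0}$ gives $\mu_b(M_af)=\delta_{a,b}f$. It also gives
$$N_a^-f=\sum_j(-v^{-1})^jM_{a+j}(e_j^\perp f).\tag a$$
Consequently, for any $x\in\Cal C_n$,
$$x\equiv\sum_{a=1}^nM_a(\mu_ax)\pmod{\Cal P_n}.\tag b$$
Note that $\mu_a$ maps $\Cal C_n^\e$ into $\Lambda_{n-a}^{-\e}$. We shall also need:

(c) {\it if $z=t_nz'$ with $z'\in W_{n-1}$, then $\mu_1(c_z)=\ch(c_{z'})$; for all other $z$ we have $\mu_1(c_z)=0$.}

Indeed, let $L_nx$ be the component of $c_z$ in $H_{n-1}L_n$. Then $\mu_1(c_z)=\ch(x)$. The element $x$ is bar-invariant, and it is congruent to $T_{z'}$ (respectively, to $0$) modulo $\sum_wv^{-1}\ZZ[v^{-1}]T_w$.

\subhead 1.5\endsubhead
Put $\delta=v-v^{-1}$. For $a\ge1$, let $\eta_a^Xf$ be the coefficient of $u^a$ in $\Omega[\delta uX]\,f[X+\delta/u,Y]$. Define $\eta_a^Y$ by interchanging the roles of $X$ and $Y$. (These are specializations of operators from the theory of Macdonald polynomials, see \cite{GHT}.) From the definition,
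$$\eta_a^X(p_1[X+Y]f)-p_1[X+Y]\eta_a^Xf=\delta\eta_{a+1}^Xf.\tag a$$
We claim:

(b) {\it $\delta^{-1}\eta_1^Xs_\lambda[X]=\sum v^{2c}s_{\lambda'}[X]$, where $\lambda'$ is obtained from $\lambda$ by adding a box and $c$ is the content of that box.}

Take $X=x_1+\dots+x_r$ with $r$ large, and let $\Delta=\prod_{i<j}(x_i-x_j)$. Expanding $\Omega[\delta uX]=\prod_i(1-v^{-1}ux_i)/(1-vux_i)$ in partial fractions, we get
$$\delta^{-1}\eta_1^Xf=v^{2-2r}\Delta^{-1}\sum_ix_i\,(\Delta f)(x_1,\dots,v^2x_i,\dots,x_r).$$
Applying this to the alternant $\Delta s_\lambda$ gives (b).

\proclaim{Proposition 1.6} For $f\in\Lambda_{n-a}$, the element $\delta\ch(M_af)$ is the coefficient of $u^a$ in
$$\xi\,\Omega[\delta uX]\,f[X+v/u,Y+v^{-1}/u]-\xi^{-1}\Omega[\delta uY]\,f[X+v^{-1}/u,Y+v/u].$$
\endproclaim
By the last formula in 0.5, it suffices to show that
$$\delta\ch(N_a^-f)=(\xi\eta_a^X-\xi^{-1}\eta_a^Y)f.\tag a$$
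For $a=1$ this follows from 1.5(b) and the eigenvalues of $L_n$.

Now let $m=n-a\ge1$, $x\in H_{m-1}$ and $f=\ch(x)\in\Lambda_{m-1}$. Put $c=T_{n-1}\dots T_m$. Since $L_{m+1}=T_mL_mT_m$ and $T_m=T_m^{-1}+\delta$, we have
$$T_{n-1}\dots T_{m+1}L_{m+1}x=cL_mxT_m^{-1}+\delta cL_mx.$$
For $m\le i\le n-2$ we have $T_i^{-1}c=cT_{i+1}^{-1}$, and $T_{i+1}$ commutes with $L_mx$. Hence, modulo commutators, $cL_mxT_m^{-1}$ equals $T_{n-1}^{-1}cL_mx=T_{n-2}\dots T_mL_mx$, an element of $H_{n-1}$. By 1.1(a) we obtain
$$\ch N_a^-(p_1[X+Y]f)=p_1[X+Y]\ch(N_a^-f)+\delta\ch(N_{a+1}^-f).$$
Comparing this with 1.5(a) and its analogue for $Y$, we get (a) by induction on $a$.

\subhead 1.7\endsubhead
We define three linear forms on $\Lambda$. For $f\in\Lambda_n$ we set
$$\align A(f)&=f[1,-1]=\sum_{i=0}^n(-1)^if_{(n-i;1^i)},\\
B_X(f)&=\langle f,p_n[X]\rangle=\sum_{i=0}^{n-1}(-1)^if_{((n-i,1^i);\emptyset)},\\
B_Y(f)&=\langle f,p_n[Y]\rangle.\endalign$$
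(For $n=0$ we take $B_X=B_Y=0$.) Here $A$ is a ring homomorphism, while $B_X,B_Y$ are derivations at the point $X=Y=0$.

We have $\ch(N_a^+f)=f\theta_a$, where $\theta_a=\sum_i(-1)^iv^{a-1-2i}s_{(a-i,1^i)}[X+Y]$. This follows from 1.1(a) and the values of the characters of $H'_a$ on a Coxeter element \cite{GP, 9.1}. Hence:

(a) {\it $A\circ\ch$ is zero on $\Cal P_n$. The forms $B_X\circ\ch$ and $B_Y\circ\ch$ are zero on $N_a^+f$ for $a<n$, and equal $[n]$ on $N_n^+1$.}

For $f\in\Lambda_m$ and $m=n-a$ we have
$$A(\ch M_af)=(\xi v^{n-1}+\xi^{-1}v^{1-n})f[v+v^{-1},0],\tag b$$
$$B_X(\ch M_af)=\xi[n]f[v,v^{-1}],\qquad B_Y(\ch M_af)=-\xi^{-1}[n]f[v^{-1},v].\tag c$$

We prove (b) by putting $X=1$, $Y=-1$ in 1.6. For a polynomial $P$ and $a\ge1$, the coefficient of $u^a$ in $P(u^{-1})(1-v^{-1}u)/(1-vu)$ is $\delta v^{a-1}P(v)$. So the first term of 1.6 contributes
$$\xi v^{a-1}f[1+v^2,0]=\xi v^{n-1}f[v+v^{-1},0].$$
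The second term is treated in the same way.

We prove (c). We have $B_X(\Omega[\delta uX])=\sum_{k\ge1}\delta[k]u^k$ and $B_X(\Omega[\delta uY])=0$. Applying $B_X$ to the other two factors in 1.6 produces no positive power of $u$. Since $f[v/u,v^{-1}/u]=u^{-m}f[v,v^{-1}]$, the first formula follows. The second is similar.

Now suppose that we are in case $D$ and that $n\ge2$. Let $\partial=\partial/\partial p_1[X]-\partial/\partial p_1[Y]$. Then
$$B_X\partial(\ch M_af)=[n-1](\partial f+\delta f)[v,v^{-1}]+\cases2B_X(f)&\text{if }a=1,\\0&\text{if }a>1.\endcases\tag d$$
Indeed, by 1.6, $\partial\ch(M_af)-\ch(M_a\partial f)$ is the coefficient of $u^{a-1}$ in
$$\Omega[\delta uX]\,f[X+v/u,Y+v^{-1}/u]+\Omega[\delta uY]\,f[X+v^{-1}/u,Y+v/u].$$
We apply $B_X$ as in the proof of (c). The only difference is that the coefficient of $u^0$ is now needed when $a=1$, and this gives the term $2B_X(f)$.

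\head 2. Isotropic lines\endhead
\subhead 2.1\endsubhead
In this section varieties are over an algebraic closure of $\bold F_q$, with $q$ odd, and sheaves have coefficients in $\bar\QQ_\ell$.

Let a finite group $\Gamma$ act on a variety $P$. Let $\Cal K(P)$ be the $\KK$-vector space whose basis consists of the isomorphism classes of simple $\Gamma$-equivariant perverse sheaves on $P$. We give it the antilinear involution which fixes this basis. To a mixed equivariant complex $K$ we attach the class
$$\{K\}=\sum_{i,j}(-1)^i(-v)^j\operatorname{gr}_j{}^p\!H^i(K)\in\Cal K(P),$$
where $\operatorname{gr}$ refers to the weight filtration. It is additive in distinguished triangles. We need two consequences of \cite{BBD, 5.3, 5.4}.

(a) {\it Let $\Cal L$ be an equivariant local system, pure of weight $0$, on a smooth locally closed subvariety $j:S\to P$ of pure dimension $d$. Then $v^{-d}\{j_!\Cal L\}$ is the class of the perverse sheaf $IC(\Cal L)$, plus a $v^{-1}\ZZ[v^{-1}]$-combination of simple objects with support of dimension $<d$.}

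This holds because $j_!\Cal L[d](d/2)$ has weights $\le0$ and perverse degrees $\le0$, and the weight $0$ quotient of its ${}^p\!H^0$ is $IC(\Cal L)$.

(b) {\it Let $K$ be the direct image, under a projective equivariant morphism, of a perverse sheaf which is pure of weight $0$. Then all coefficients of $\{K\}$ are in $\Cal U$.}

This is the relative hard Lefschetz theorem.

\subhead 2.2\endsubhead
Let $V$ be a vector space of dimension $2n$ with a nondegenerate bilinear form $(\,,)$. The form is alternating in case $B$ and symmetric in case $D$. Let $F:V\to V$ be a Frobenius map compatible with the form. In case $D$, the type $\e$ of $V$ is $1$ if $V$ has an $F$-stable isotropic subspace of dimension $n$, and $-1$ otherwise. Let $\Gamma$ be the group of $F$-fixed isometries of $V$, and let $\Gamma^0$ be its subgroup of elements of determinant $1$.

The relative positions of complete isotropic flags $E_*=(E_1\subset\dots\subset E_n)$ are indexed by $W_n$. Here $s_i$ means that two flags differ exactly in $E_{n-i}$. For $w\in W_n^\e$ let $\Cal X_w$ be the variety of all $E_*$ such that $E_*,FE_*$ are in position $w$. It is smooth of pure dimension $l(w)$. In case $B$ it is a Deligne--Lusztig variety of $\Gamma^0$, see \cite{DL}. In case $D$ it consists of two copies of one, interchanged by $\Gamma$.

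We send $T_w$ to $v^{-l(w)}\{R\Gamma_c(\Cal X_w)\}$, a $\KK$-combination of characters of $\Gamma$, and extend linearly. By \cite{L1, Thm.\ 3.8} the resulting map on $H_n^\e$ is
$$x\mapsto\operatorname{Ind}_{\Gamma^0}^\Gamma\sum_\psi\psi(x)R_\psi.\tag a$$
Here the $R_\psi$ are the almost characters of $\Gamma^0$, which are orthonormal, and $\psi(x)$ is the value of the corresponding character of the Hecke algebra. In case $B$, $\psi$ runs through the irreducible characters of $W_n$. In case $D$ with $\e=1$, it runs through those of $W_n^1$. In case $D$ with $\e=-1$, we take one of $(\lambda;\nu),(\nu;\lambda)$ for each unordered pair $\lambda\ne\nu$.

Thus (a) depends only on $f=\ch(x)$; we denote it by $R(f)$. The map $R$ is injective on $\Lambda_n^\e$. It sends $\Lambda_n^\e\cap\Lambda_\QQ$ to rational combinations of characters.

A linear form on $\Lambda_n^\e$ will be called {\it positive} if it is a $\QQ_{\ge0}$-combination of the forms $f\mapsto\langle R(f),\rho\rangle$, with $\rho$ an irreducible character of $\Gamma$.

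\subhead 2.3\endsubhead
Let $n\ge1$, let $P$ be the variety of isotropic lines in $V$, and let $\pi:E_*\mapsto E_1$. For $\ell\in P$ let $a$ be the largest integer such that
$$Z=\ell+F\ell+\dots+F^{a-1}\ell$$
is isotropic of dimension $a$. Then either $FZ=Z$ or $(\ell,F^a\ell)\ne0$. We write $\ell\in S_a^+$ in the first case and $\ell\in S_a^-$ in the second.

The sets $S_a^\pm$ are smooth and locally closed. Indeed, $S_a^+$ is a disjoint union of open subsets of projective spaces. Also, $S_a^-$ is open in the locus defined by the equations $(x,F^jx)=0$, $j<a$, and the nontrivial equations have independent differentials on $S_a^-$. When nonempty, $S_a^\pm$ has pure dimension $l(d_a^\pm)$.

Put $m=n-a$ and $U_\ell=Z^\perp/Z$. There is a nondegenerate subspace $V'\supset Z+FZ$ of dimension $2a$. On $S_a^+$ this is obvious. On $S_a^-$ we take $V'=\ell+\dots+F^{2a-1}\ell$. It is nondegenerate because $Z,F^aZ$ are isotropic and the pairing between them has a triangular matrix with nonzero diagonal, as in \cite{L4, 1.3}.

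The space $V'{}^\perp$ maps isometrically onto each of
$$Z^\perp/Z,\qquad(Z+FZ)^\perp/(Z\cap FZ),\qquad FZ^\perp/FZ.$$
So the natural maps from the middle space to the other two are isometries. By means of them, $F$ induces a Frobenius map on $U_\ell$. We claim:

(a) {\it for $w\in W_m$, the variety $\Cal X_{d_a^\pm w}$ consists of the flags $E_*$ such that $\ell=E_1\in S_a^\pm$, $E_i=\ell+\dots+F^{i-1}\ell$ for $i\le a$, and the flag induced in $U_\ell$ is in position $w$ with its Frobenius image.}

Position $d_a^\pm w$ implies that $E_i\ne FE_i\subset E_{i+1}$ for $i<a$. It also implies that $FE_a=E_a$ for the sign $+$, and that $(E_a,FE_a)\ne0$ for the sign $-$. This gives the first two conditions. Conversely, if these two conditions hold, then $E_*$ and $FE_*$ are both compatible with $V=V'\oplus V'{}^\perp$. Their position is the product of the position in $V'$, which is $d_a^\pm$, and the position in $V'{}^\perp$. This proves (a). In case $D$ it also shows that $U_\ell$ has type $\pm\e$.

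Assume that $S_a^\pm\ne\emptyset$. Fix a space $U$ as in 2.2, of the same dimension and type as $U_\ell$, with finite isometry group $\Gamma'$. Consider the pairs $(\ell,\iota)$, where $\ell\in S_a^\pm$ and $\iota:U\to U_\ell$ is an isometry commuting with Frobenius. They form a $\Gamma$-equivariant principal $\Gamma'$-covering $\tilde S\to S_a^\pm$. Hence any representation $\rho$ of $\Gamma'$ defines a $\Gamma$-equivariant local system $\Cal L_\rho$ on $S_a^\pm$.

(b) {\it As $\rho$ runs through the irreducible representations of $\Gamma'$, the equivariant local systems $\Cal L_\rho$ are irreducible and pairwise nonisomorphic.}

It is enough to see that $\Gamma\backslash\tilde S$ is connected. The isometry group of $V$ acts transitively, with connected stabilizers, on the variety of isotropic flags $E_1\subset\dots\subset E_a$ endowed with an isometry $U\to E_a^\perp/E_a$. The decomposition $V=V'\oplus V'{}^\perp$ identifies $\tilde S$ with the set of points $x$ of this variety such that $(x,Fx)$ lies in a certain fixed orbit of pairs. Take $x_0\in\tilde S$, and let $N,N'$ be the stabilizers of $x_0,Fx_0$. For an isometry $\gamma$ we have $\gamma x_0\in\tilde S$ if and only if $\gamma^{-1}F(\gamma)\in NN'$. By Lang's theorem, $\Gamma\backslash\tilde S$ is the image of the connected variety $NN'$ under a morphism. This proves (b).

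\subhead 2.4\endsubhead
Define a linear map $\kappa:H_n^\e\to\Cal K(P)$ by $\kappa(T_w)=v^{-l(w)}\{\pi_!\bar\QQ_{\ell,\Cal X_w}\}$. The stalks of the intersection complex of the closure of $\Cal X_z$ are given by the Kazhdan--Lusztig polynomials, see \cite{KL} and \cite{L1, Ch.\ 2}. Hence $\kappa(c_z)$ is the class of the direct image of this complex, normalized to be perverse of weight $0$. By 2.1(b):

(a) {\it the coefficients of $\kappa(c_z)$ are in $\Cal U$. In particular, $\kappa$ commutes with bar.}

We check that $\kappa$ factors through $\Cal C_n^\e$. Let $s=s_i$ with $i\le n-2$, and let $sw\in W_n^\e$. Let $\Cal X_{s,w}$ be the variety of pairs $(E_*,E'_*)$ in position $s$ such that $E'_*,FE_*$ are in position $w$. We map it to $P$ by $E_1$.

If $T_sT_w=T_{sw}$, this variety is $\Cal X_{sw}$. Otherwise it is the disjoint union of a bundle of affine lines over $\Cal X_{sw}$ and a bundle of punctured affine lines over $\Cal X_w$. In both cases the class of the direct image of its constant sheaf is $v^{l(s)+l(w)}\kappa(T_sT_w)$. In the same way $\Cal X_{w,s}$ computes $\kappa(T_wT_s)$.

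The map $(E_*,E'_*)\mapsto(E'_*,FE_*)$ is a universal homeomorphism $\Cal X_{s,w}\to\Cal X_{w,s}$, as in \cite{DL, 1.6}. It commutes with the maps to $P$, since $E'_1=E_1$. Hence $\kappa(T_sT_w)=\kappa(T_wT_s)$.

By 2.3(a), $\Cal X_{d_a^\pm w}$ is the bundle over $S_a^\pm$ associated with $\tilde S$ whose fibre is the variety $\Cal X_w$ for $U$. Thus, if $j$ is the inclusion of $S_a^\pm$ in $P$,
$$\kappa(N_a^\pm f)=v^{-\dim S_a^\pm}\{j_!\Cal L_{R(f)}\}\qquad(f\in\Lambda_{n-a}^{\pm\e}).\tag b$$

\proclaim{Proposition 2.5} Fix $a\in\{1,\dots,n\}$, a sign $\sigma$, and a positive form $\rho$ on $\Lambda_{n-a}^{\sigma\e}$. Let $\phi:\Cal C_n^\e\to\KK$ be a linear form commuting with bar. Assume that, whenever $f\in\Lambda_{n-b}^{\sigma'\e}\cap\Lambda_\QQ$, we have
$$\phi(N_b^{\sigma'}f)\in\cases\rho(f)+v^{-1}\QQ[v^{-1}]&\text{if }(b,\sigma')=(a,\sigma),\\v^{-1}\QQ[v^{-1}]&\text{otherwise.}\endcases$$
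Then $\phi(c_z)\in\Cal U$ for all $z\in W_n^\e$.
\endproclaim
Choose $\QQ$-bases of the spaces $\Lambda_{n-b}^{\sigma'\e}\cap\Lambda_\QQ$. The resulting elements $x=N_b^{\sigma'}f$ form a basis of $\Cal C_n^\e$. For such an $x$ put $d(x)=\dim S_b^{\sigma'}$ and $I(x)=IC(\Cal L_{R(f)})$. By 2.2 and 2.3(b), the $I(x)$ are linearly independent rational combinations of simple objects.

By 2.1(a) and 2.4(b), $\kappa(x)-I(x)$ is a $v^{-1}\QQ[v^{-1}]$-combination of simple objects with support of dimension $<d(x)$. In particular, $\kappa$ is injective on $\Cal C_n^\e$.

By induction on $d(x)$ we construct elements
$$\tilde x\in x+\sum_{d(x')<d(x)}v^{-1}\QQ[v^{-1}]x'\quad\text{such that}\quad\kappa(\tilde x)=I(x).$$
The element $\overline{\kappa(x)}-\kappa(x)$ lies in the image of $\kappa$, by 2.4(a). It involves only supports of dimension $<d(x)$. So it is a combination of the $\kappa(x')$ with $d(x')<d(x)$, and by induction it equals $\sum r_{x'}I(x')$, the sum being over the same $x'$.

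Here $r_{x'}\in\QQ[v,v^{-1}]$ and $\bar r_{x'}=-r_{x'}$. Write $r_{x'}=p_{x'}-\bar p_{x'}$ with $p_{x'}\in v^{-1}\QQ[v^{-1}]$, and set $\tilde x=x+\sum p_{x'}\tilde x'$. Then $\kappa(\tilde x)-I(x)$ is bar-invariant with coefficients in $v^{-1}\QQ[v^{-1}]$. Hence it is zero.

Since $\kappa$ is injective, $\tilde x$ is bar-invariant. So $\phi(\tilde x)$ is a bar-invariant element of $\QQ[v^{-1}]$ with the same constant term as $\phi(x)$. It is therefore equal to that constant term.

Write $\rho(f)=\sum_in_i\langle R(f),\rho_i\rangle$, with $n_i\ge0$ and $\rho_i$ irreducible. We have shown that $\phi$ agrees on the basis $\tilde x$, hence everywhere, with $\sum_in_i\phi_i$, where $\phi_i(y)$ is the coefficient of $IC(S_a^\sigma,\Cal L_{\rho_i})$ in $\kappa(y)$. The proposition now follows from 2.4(a).

\subhead 2.6\endsubhead
By Proposition 1.3, the hypotheses of Proposition 2.5 hold for $\phi=\rho\circ\mu_a$ and $\sigma=-$. Hence:

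(a) {\it if $z\in W_n^\e$ and $\rho$ is a positive form on $\Lambda_{n-a}^{-\e}$, then $\rho(\mu_a(c_z))\in\Cal U$.}

\head 3. Proof of Theorem 0.2\endhead
\subhead 3.1\endsubhead
Let $W$ be as in 0.1. By \cite{Tr, \S1.2}, and independently \cite{BHL}, we have
$$\tau_z=\sum_{\chi,\psi}\{\chi,\psi\}\psi(c_z)\chi.\tag a$$
Here $\chi,\psi$ run through the irreducible characters of $W$, and $\{\,,\}$ is the Fourier pairing of \cite{L1, Ch.\ 4}.

Let $\frak h$ be the reflection representation of $W$. Let $Q_{u,\kappa}(w)\in\ZZ[t]$ be the graded version of the Springer character in 0.1. The orthogonality relations for Green functions (\cite{L2, \S24}, see also \cite{Re, \S3}) state that
$$\sum_{w\in W}\det(t-w,\frak h)Q_{u,\kappa}(w)Q_{u',\kappa'}(w)=0$$
if $u,u'$ are not conjugate. We take $u'$ regular, so that $Q_{u',\kappa'}=1$, and we put $t=1$. We see that the inner product of $\spr_\psi$ with $\sum_i(-1)^i\wedge^i\frak h$ is $0$ for $\psi\ne1$. It is $1$ for $\psi=1$. Thus
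$$\alpha^z=\sum_i(-1)^i\langle\tau_z,\wedge^i\frak h\rangle.\tag b$$

By (a),(b), $\alpha^z$ depends only on the Coxeter group $W$ and on $z$, and it is multiplicative with respect to products of Weyl groups. So we may assume that $W$ is irreducible. For type $A$ we refer to \cite{Mc}; another proof is given in 4.2.

\subhead 3.2\endsubhead
We recall from \cite{L1, 4.5, 4.6, 4.15, 4.18, 4.23} the decomposition of the almost characters, for the smallest families. Two characters are in the same family when their symbols have the same entries. We need only families with one or three members. In a family with three members $\psi_1,\psi_2,\psi_3$ we let $\psi_1$ be the special one.

A family with one member $\psi$ contains one unipotent character, namely $R_\psi$. A family with three members contains four unipotent characters. Their inner products with $(R_{\psi_1},R_{\psi_2},R_{\psi_3})$ are the four vectors $(1,\pm1,\pm1)/2$. For split groups we have
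$$\{\psi_1,\psi_j\}=\{\psi_j,\psi_j\}=1/2\quad(j=1,2,3),\qquad\{\psi_2,\psi_3\}=-1/2.\tag a$$

In case $D$ with $\e=-1$, the statements about unipotent characters hold up to the signs of the $R_\psi$. Only the sign for a single or special $\psi=(\lambda;\nu)$ matters, and it is the right one if $|\lambda|>|\nu|$. Indeed, $\Cal X_{s_0}$ is finite, so $\sum_\psi\psi(T_0)R_\psi$ is an actual character. Moreover, $\tr(T_0,E_{(\lambda;\nu)})$ is a positive multiple of $|\lambda|-|\nu|$.

Using 2.2(a), we conclude that the following forms on $\Lambda_m^\e$ are positive:

(b) {\it $f\mapsto f_{(\lambda;\nu)}$, where $(\lambda;\nu)$ is alone in its family, or where we are in case $D$ with $\e=1$ and $\lambda=\nu$;}

(c) {\it $f\mapsto(f_{\psi_1}+\beta f_{\psi_2}+\beta'f_{\psi_3})/2$, for a family with three members and any signs $\beta,\beta'$.}

When $\e=-1$, it is understood that $(\lambda;\nu)$ in (b), and $\psi_1$ in (c), have first component of larger size than the second.

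\subhead 3.3\endsubhead
Assume that $W=W_n$. We are in case $B$, and $\wedge^i\frak h=(n-i;1^i)$. For $i=0,n$ this character is alone in its family. For $0<i<n$ it is the special member of the family
$$(n-i;1^i),\qquad((n-i,1^i);\emptyset),\qquad(\emptyset;(n-i+1,1^{i-1})),\tag a$$
whose symbols have the unrepeated entries $0,i,n$. By 3.1(a),(b) and 3.2(a),
$$2\alpha^z=(A+B_X-B_Y)(\ch c_z).$$
The form $(A+B_X-B_Y)\circ\ch$ vanishes on $\Cal P_n$, by 1.7(a). Let $f\in\Lambda_m$, $m=n-a$. By 1.7(b),(c), its value on $M_af$ is
$$(v^n+v^{-n})\sum_{p\ge k}[r]f_{((p,k);\emptyset)}+[n]\sum(v^r+v^{-r})f_{(p;k)}.$$
Here and in the rest of the paper such sums are over $p,k\ge0$ with $p+k=m$, and $r=p-k+1$.

For $p\ge k\ge1$ the characters $\psi_1=(p;k)$, $\psi_2=(k-1;p+1)$, $\psi_3=((p,k);\emptyset)$ form a family. Let $\rho_k^{\beta\beta'}$ be the corresponding forms 3.2(c). The other characters which occur above are $(m;\emptyset)$ and, if $m=2j+1$, the character $(j;j+1)$. Each of them is alone in its family. We now use the identities
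$$(v^n+v^{-n})[r]=[n+r]-[n-r],\qquad[n](v^r+v^{-r})=[n+r]+[n-r].$$
Together with 1.4(b), they give $\alpha^z=\sum_{a=1}^n\Phi_{n-a}(\mu_a(c_z))$, where
$$\aligned\Phi_m(f)={}&[n+m+1]f_{(m;\emptyset)}+[n]f_{(j;j+1)}\\
&+\sum_{p\ge k\ge1}\bigl([n+r]\rho_k^{++}(f)+[n-r]\rho_k^{+-}(f)\bigr).\endaligned\tag b$$
The second term is omitted when $m$ is even. In the sum we have $r<n$. By 2.6(a) and 3.2(b),(c), each term of $\Phi_{n-a}(\mu_a(c_z))$ is in $\Cal U$. This proves the theorem in types $B$ and $C$.

\subhead 3.4\endsubhead
In the rest of this section we are in case $D$. We first prove a statement about the nonsplit groups:

(a) {\it if $n\ge1$ and $z\in W_n^{-1}$, then $B_X(\ch c_z)\in\Cal U$.}

The element $N_n^+1$ belongs to $\Cal C_n^1$. So $B_X\circ\ch$ vanishes on $\Cal P_n\cap\Cal C_n^{-1}$, by 1.7(a). Let $f\in\Lambda_m^1$, $m=n-a$. Using 1.7(c) and $f_{(p;k)}=f_{(k;p)}$, we get
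$$B_X(\ch M_af)=[n]\sum v^{p-k}f_{(p;k)}=\sum[n+p-k]f_{(p;k)}.$$
Here $n+p-k>0$, and each form $f\mapsto f_{(p;k)}$ is as in 3.2(b). Now (a) follows from 1.4(b) and 2.6(a).

\subhead 3.5\endsubhead
Assume that $W=W_n^1$, $n\ge4$. The character $\wedge^i\frak h=(n-i;1^i)$ is alone in its family for $i=0,1,n-1,n$. For $2\le i\le n-2$ it belongs to the family
$$((n-i,1^{i-1});1),\qquad(n-i;1^i),\qquad((n-i,2,1^{i-2});\emptyset),$$
whose symbols have the unrepeated entries $0,i-1,i,n-1$. The first member is the special one. The Murnaghan--Nakayama rule gives
$$p_{n-1}p_1=s_n-\sum_{i=2}^{n-2}(-1)^is_{(n-i,2,1^{i-2})}+(-1)^ns_{1^n}.$$
From 3.1(a),(b) and 3.2(a) we therefore obtain
$$2\alpha^z=A(\ch c_z)+\langle\ch c_z,p_{n-1}[X](p_1[X]-p_1[Y])\rangle=(A+B_X\partial)(\ch c_z).\tag a$$

The form $(A+B_X\partial)\circ\ch$ vanishes on $\Cal P_n\cap\Cal C_n^1$. Indeed, $\partial(f\theta_a)=\theta_a\partial f$. This is killed by $B_X$ unless $f$ has degree $1$, and $\partial f=0$ for $f\in\Lambda_1^1$.

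Let $f\in\Lambda_m^{-1}$, $m=n-a$. We may assume that $m\ge1$, since $\Lambda_0^{-1}=0$. We compute $(\partial f+\delta f)[v,v^{-1}]$ one basis element at a time. A basis element $h_i[X]h_j[Y]$ contributes $0$ if $i,j\ge1$. The elements $h_m[X]$ and $h_m[Y]$ contribute $v^{m+1}$ and $-v^{-m-1}$. The elements $s_{(i,1)}[X]h_j[Y]$ and $h_j[X]s_{(i,1)}[Y]$ contribute $v^{i-j}$ and $-v^{j-i}$. All others contribute $0$. Since $f_{(\nu;\lambda)}=-f_{(\lambda;\nu)}$, we see from 1.7(b),(d) that $(A+B_X\partial)(\ch M_af)$ equals
$$\align&(v^{n-1}+v^{1-n})\sum_{p\ge k}[r]f_{((p,k);\emptyset)}+[n-1](v^{m+1}+v^{-m-1})f_{(m;\emptyset)}\\
&+[n-1]\sum\Sb i\ge1,\ j\ge0\\i+j=m-1\endSb(v^{i-j}+v^{j-i})f_{((i,1);j)},\endalign$$
plus $2B_X(f)$ if $a=1$.

For $p\ge k\ge2$ the characters $\psi_1=((p,1);k-1)$, $\psi_2=((k-1,1);p)$, $\psi_3=((p,k);\emptyset)$ form a family, with entries $0,1,k,p+1$. We now let $\rho_k^{\beta\beta'}$ denote the forms 3.2(c) for this family. The other characters which occur are $(m;\emptyset)$, then $((m-1,1);\emptyset)$ if $m\ge2$, and $((j,1);j)$ if $m=2j+1\ge3$. Each of them is alone in its family. These three characters and $\psi_1$ satisfy the condition at the end of 3.2.

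We apply the identities of 3.3 with $n-1$ in place of $n$. Using 1.4(b), we find
$$\alpha^z=B_X(\mu_1(c_z))+\sum_{a=1}^{n-1}\Psi_{n-a}(\mu_a(c_z)),\tag b$$
where
$$\align\Psi_m(f)={}&[n+m]f_{(m;\emptyset)}+[n+m-2]f_{((m-1,1);\emptyset)}+[n-1]f_{((j,1);j)}\\
&+\sum_{p\ge k\ge2}\bigl([n-1+r]\rho_k^{++}(f)+[n-1-r]\rho_k^{+-}(f)\bigr).\endalign$$
Terms which are not defined are omitted, and in the sum we have $r<n-1$.

By 2.6(a), each $\Psi_{n-a}(\mu_a(c_z))$ is in $\Cal U$. By 1.4(c), $\mu_1(c_z)$ is either $0$ or $\ch(c_{z'})$ with $z'\in W_{n-1}^{-1}$. So $B_X(\mu_1(c_z))\in\Cal U$, by 3.4(a). Hence $\alpha^z\in\Cal U$, and Theorem 0.2 is proved.

\head 4. Two coefficients in the double $h$-basis\endhead
\subhead 4.1\endsubhead
We return to case $B$ and prove 0.3(a). Let $\gamma_+^z,\gamma_-^z$ be the coefficients of $h_n[X],h_n[Y]$ in $\tau_z$. The basis dual to $(h_\lambda)$ is the monomial basis, in which the element indexed by $(n)$ is $p_n$. So $\gamma_+^z=B_X(\tau_z)$ and $\gamma_-^z=B_Y(\tau_z)$. By 3.1(a), 3.2(a) and 3.3(a),
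$$2\gamma_\pm^z=(\pm A+B_X+B_Y)(\ch c_z).\tag a$$
This form does not vanish on $\Cal P_n$, so we need one more multiplicity. It comes from the stratum $S_n^+$.

With the conventions of 3.3, and with $\sgn(0)=0$, we define $\phi:\Cal C_n\to\KK$ by
$$2\phi(x)=[n]^{-1}(B_X+B_Y)(\ch x)-\sum_{a=1}^n\ \sum_{p+k=n-a}\sgn(r)(v^r+v^{-r})(\mu_ax)_{(p;k)}.$$
By Proposition 1.3, $\phi$ commutes with bar. By 1.7(a), $\phi(N_n^+1)=1$ and $\phi(N_a^+f)=0$ for $a<n$. By 1.7(c) we have $(B_X+B_Y)(\ch M_af)=[n]\sum(v^r-v^{-r})f_{(p;k)}$, so that
$$\phi(M_af)=-\sum\sgn(r)v^{-|r|}f_{(p;k)}.$$
In view of 1.4(a), $\phi(N_a^-f)\in v^{-1}\QQ[v^{-1}]$ for $f\in\Lambda_\QQ$. Thus Proposition 2.5 applies with $(a,\sigma)=(n,+)$, and $\phi(c_z)\in\Cal U$.

Using 1.4(b), 1.7(a),(b) and the identities of 3.3, we can rewrite (a) as
$$\gamma_\pm^z=[n]\phi(c_z)+\sum_{a=1}^n\Theta^\pm_{n-a}(\mu_a(c_z)),$$
where
$$\Theta_m^\pm(f)=[n\pm(m+1)]f_{(m;\emptyset)}+\sum_{p\ge k\ge1}\bigl([n+r]\rho_k^{-\pm}(f)+[n-r]\rho_k^{-\mp}(f)\bigr).$$
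The forms $\rho_k^{\beta\beta'}$ are those of 3.3. Since $m+1\le n$, every term is in $\Cal U$ by 2.6(a). This proves 0.3(a).

\subhead 4.2\endsubhead
Let $z\in S_n\subset W_n$. By 1.1(a) we have $A(\ch c_z)=0$ and
$$B_X(\ch c_z)=B_Y(\ch c_z)=\sum_i(-1)^i\tr(c_z,E_{(n-i,1^i)}).$$
By 3.1(a),(b), the last sum is the polynomial $\alpha^z$ for $GL_n$. By 4.1(a) it equals $\gamma_+^z$. So Theorem 0.2 in type $A$ is also a consequence of 0.3(a).

\subhead 4.3\endsubhead
We illustrate the formulas for $n=2$. We have
$$\mu_1(c_{s_1s_0s_1})=p_1[X+Y],\qquad\mu_2(c_{s_1s_0s_1})=0,$$
$$\mu_1(c_{s_0s_1s_0})=0,\qquad\mu_2(c_{s_0s_1s_0})=[2].$$
Formula 3.3(b) gives $\alpha^z=[4]+[2]$ for the first element and $\alpha^z=[3][2]$ for the second. These polynomials are equal, as they must be, since the two elements are interchanged by an automorphism of the Coxeter group $W_2$.

\widestnumber\key{BBD}
\Refs
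\ref\key AN1\by A. Abreu and A. Nigro\paper A geometric approach to characters of Hecke algebras\jour J. reine angew. Math.\yr2025\endref
\ref\key AN2\by A. Abreu and A. Nigro\paper Parabolic Lusztig varieties and chromatic symmetric functions\paperinfo arXiv preprint, 2022\endref
\ref\key AN3\by A. Abreu and A. Nigro\paper Splitting the cohomology of Hessenberg varieties and $e$-positivity of chromatic symmetric functions\paperinfo arXiv preprint, 2023\endref
\ref\key BBD\by A. Beilinson, J. Bernstein and P. Deligne\paper Faisceaux pervers\jour Ast\'erisque\vol100\yr1982\endref
\ref\key BHL\by P. Brosnan, J. Hong and D. Lee\paper Hessenberg character\paperinfo arXiv:2611.06852\endref
\ref\key DL\by P. Deligne and G. Lusztig\paper Representations of reductive groups over finite fields\jour Ann. Math.\vol103\yr1976\pages103--161\endref
\ref\key GHT\by A. Garsia, M. Haiman and G. Tesler\paper Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients\jour S\'em. Lothar. Combin.\vol42\yr1999\endref
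\ref\key GP\by M. Geck and G. Pfeiffer\book Characters of finite Coxeter groups and Iwahori--Hecke algebras\publ Oxford Univ. Press\yr2000\endref
\ref\key Ha\by M. Haiman\paper Hecke algebra characters and immanant conjectures\jour J. Amer. Math. Soc.\vol6\yr1993\pages569--595\endref
\ref\key Ho\by P. N. Hoefsmit\paper Representations of Hecke algebras of finite groups with BN-pairs of classical type\paperinfo thesis, Univ. of British Columbia, 1974\endref
\ref\key KL\by D. Kazhdan and G. Lusztig\paper Schubert varieties and Poincar\'e duality\jour Proc. Sympos. Pure Math.\vol36\yr1980\pages185--203\endref
\ref\key L1\by G. Lusztig\book Characters of reductive groups over a finite field\bookinfo Ann. Math. Studies 107\publ Princeton Univ. Press\yr1984\endref
\ref\key L2\by G. Lusztig\paper Character sheaves, V\jour Adv. Math.\vol61\yr1986\pages103--155\endref
\ref\key L3\by G. Lusztig\paper A class of perverse sheaves on a partial flag manifold\jour Represent. Theory\vol11\yr2007\pages122--171\endref
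\ref\key L4\by G. Lusztig\paper Elliptic elements in a Weyl group: a homogeneity property\jour Represent. Theory\vol16\yr2012\pages127--151\endref
\ref\key Mc\by K. McNulty\paper A proof of Haiman's conjecture for hook shapes\paperinfo arXiv:2612.11330\endref
\ref\key Re\by M. Reeder\paper Euler--Poincar\'e pairings and elliptic representations of Weyl groups and $p$-adic groups\jour Compositio Math.\vol129\yr2001\pages149--181\endref
\ref\key Tr\by M.-T. Q. Trinh\paper Haiman's conjecture and Springer's representations\paperinfo arXiv:2605.20131\endref
\endRefs
\enddocument
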